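\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\lm}{\lambda}
\newcommand{\sst}{\Delta_n}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\Xe}{\mathcal{X}_{\mathrm{edge}}}
\newcommand{\Ke}{K_{\mathrm{edge}}}
\newcommand{\Sl}{S_{\mathrm{local}}}
\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\E}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Random sorting networks via Lagrange interpolation]{Random sorting networks: local statistics via Lagrange interpolation}
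\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sorting network, Young tableau, determinantal point process, Lagrange interpolation, total variation}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Gorin and Rahman that the swaps of a uniformly random sorting network converge, locally in the bulk, to the image of an explicit determinantal point process under the Edelman--Greene algorithm.

The correlation kernel of a Poissonized staircase tableau is obtained from Lagrange interpolation at the even integers, as a series whose limit can be taken term by term. The resulting convergence holds in total variation on bounded windows, so it passes through the algorithm without a continuity argument. Apart from the Edelman--Greene bijection, only textbook facts are used.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Overview}

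Let $N=\binom n2$. A \emph{sorting network} of $\mathfrak S_n$ is a sequence $(s_1,\dots,s_N)$ in $\{1,\dots,n-1\}$ such that the product of the transpositions $(s_i,s_i+1)$ is the reverse permutation. We call $s_i$ the \emph{swap} at time $i$. Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} began the study of uniformly random sorting networks, and their conjectures on the global behavior were proved by Dauvergne \cite{D}.

The local behavior in the bulk was found in two independent works. Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV} showed that a local limit exists, using the hook formula and monotone couplings. Gorin and Rahman \cite{GR} also identified the limit. It is a deterministic function of a determinantal point process which Forrester and Nordenstam \cite{FN} had obtained at the hard edge of the antisymmetric GUE. This identification is what links sorting networks to random matrix laws such as the Gaudin--Mehta distribution.

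We know of no proof of the identification other than the one in \cite{GR}. It rests on a double contour integral for Poissonized Young tableaux, derived from Petrov's formula \cite{Petrov} for Gelfand--Tsetlin patterns. Later work on the edge of sorting networks \cite{GX} and on tableaux of other shapes \cite{BBFM} starts from the same integral. Here we prove the theorem directly.

\subsection{The bulk limit} \label{sec:statement}

For a point $(x,u)\in\Z\times\R_{\ge0}$ we call $x$ its \emph{line} and $u$ its \emph{height}. Correlation functions are taken with respect to the product of counting measure and Lebesgue measure.

\begin{definition} \label{def:edge}
$\Xe$ is the determinantal point process on $\Z\times\R_{\ge0}$ with kernel
$$
\Ke(x_1,u_1;x_2,u_2)=
\begin{cases}
\displaystyle \frac2\pi\int_0^1 t^{x_2-x_1}\cos\left(tu_1+\tfrac\pi2x_1\right)\cos\left(tu_2+\tfrac\pi2x_2\right)dt, & x_2\ge x_1,\\[12pt]
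\displaystyle -\frac2\pi\int_1^\infty t^{x_2-x_1}\cos\left(tu_1+\tfrac\pi2x_1\right)\cos\left(tu_2+\tfrac\pi2x_2\right)dt, & x_2<x_1.
\end{cases}
$$
\end{definition}

Existence and uniqueness of this process will also come out of the proof.

\paragraph{\textbf{The local Edelman--Greene algorithm}}
A \emph{configuration} is a locally finite subset of $\Z\times\R_{\ge0}$ whose points have distinct heights. Given a finite configuration $X$, perform the following round until no points are left.
\begin{enumerate}
\item Find the lowest point $(x_1,u_1)$ and output $(x_1/2,u_1)$.
\item Given $(x_i,u_i)$, let $(x_{i+1},u_{i+1})$ be the lowest point in $[x_i-1,x_i+1]\times(u_i,\infty)$. Stop at $(x_k,u_k)$ when there is no such point. These $k$ points form the \emph{sliding path}.
\item Replace the sliding path by the points $(x_1,u_2),\dots,(x_{k-1},u_k)$.
\end{enumerate}
The set of outputs is denoted $\EG(X)$.

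Say that the line $x$ is \emph{$T$-empty} for $X$ if $X$ has no point in $\{x\}\times[0,T]$. A configuration is \emph{admissible} if, for every $T$, its set of $T$-empty lines is unbounded in both directions. For admissible $X$ we define $\EG(X)$ on a rectangle $[a,b]\times[0,T]$ by choosing $T$-empty lines $\hat a<2a$ and $\hat b>2b$ and running the algorithm on $X\cap([\hat a,\hat b]\times[0,T])$. These definitions are consistent by Lemma \ref{lem:local} below.

The following is the main theorem of \cite{GR}. Weak convergence refers to the vague topology on locally finite counting measures.

\begin{thm}[Local limit of the swaps] \label{thm:main}
The process $\Xe$ is almost surely admissible, and $\Sl=\EG(\Xe)$ is a point process on $\Z\times\R_{\ge0}$. Let $\alpha\in(-1,1)$ and let $(s_1,\dots,s_N)$ be a uniformly random sorting network of $\mathfrak S_n$. Then
$$
S_{\alpha,n}=\left\{\left(s_i-\left\lfloor\frac{n(1+\alpha)}2\right\rfloor,\ \sqrt{1-\alpha^2}\,\frac{2i}n\right):\ 1\le i\le N\right\}
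$$
converges weakly to $\Sl$ as $n\to\infty$.
\end{thm}

\subsection{Poissonized staircase tableaux}

Let $\sst=\{(i,j): i,j\ge1,\ i+j\le n\}$ be the staircase Young diagram. Let $\T$ be a uniformly random function $\sst\to(0,1)$ that is \emph{decreasing} in $i$ and in $j$, so that $1-\T$ is a Poissonized Young tableau in the sense of \cite{GR}. We encode it by the point process
\begin{equation} \label{eqn:Xn}
\X_n=\big\{\big(n+j-i,\ \T(i,j)\big):(i,j)\in\sst\big\}.
\end{equation}
Put
$$
\sigma(k)=\frac{\sin(\pi k/2)}{\pi k/2},\qquad \sigma(0)=1,\qquad h(x)=\frac{2^x\,\Gamma\left(\frac{x+1}2\right)}{\Gamma\left(n-\frac x2\right)},
$$
and define, for integers $x$ and $y$,
\begin{equation} \label{eqn:P}
P(x,y)=\ind{x\text{ even}}\,\sigma(x-y)\,\frac{h(x)}{h(y)}\quad\text{if }0\le x,y\le 2n-2,
\end{equation}
with $P(x,y)=0$ otherwise.

\begin{thm}[Kernel of the staircase] \label{thm:kernel}
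$\X_n$ is a determinantal point process on $\{1,\dots,2n-2\}\times[0,1]$ with kernel
$$
K_n(x,s;y,t)=\sum_{a,b\ge0}\frac{s^a(-t)^b}{a!\,b!}\,P(x+a,\,y-1-b)-\ind{s>t,\ x<y}\,\frac{(s-t)^{y-x-1}}{(y-x-1)!}.
$$
\end{thm}

All dependence on $n$ is in the cutoff and in the single function $h$, which grows almost geometrically near any point of the bulk. Fix $\alpha\in(-1,1)$ and write
$$
m=\left\lfloor\frac{n(1+\alpha)}2\right\rfloor,\qquad c=n\sqrt{1-\alpha^2},\qquad \X_{\alpha,n}=\{(x-2m,\,ct):(x,t)\in\X_n\}.
$$
A \emph{window} is a set $W_{R,T}=([-R,R]\cap\Z)\times[0,T]$.

\begin{thm}[Convergence in total variation] \label{thm:tv}
For every window $W$, the law of $\X_{\alpha,n}\cap W$ converges in total variation to the law of $\Xe\cap W$.
\end{thm}

\subsection{From tableaux to swaps: outline and sources}

We keep the overall plan of \cite{GR}: pass to tableaux, Poissonize, take the limit of a kernel, and cut the algorithm at empty lines. Poissonization and the splitting of the limit into finite blocks also appear in \cite{ADHV}. No result of either paper is used, and the steps are carried out as follows.

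Section \ref{sec:kernel} proves Theorem \ref{thm:kernel} by finite-dimensional linear algebra. This replaces Petrov's formula and the limit transition from Gelfand--Tsetlin patterns. Section \ref{sec:limit} proves Theorem \ref{thm:tv} by dominated convergence in the series for $K_n$, in place of the analysis of double contour integrals. It then finds empty lines by a second moment argument, which needs neither ergodicity nor the asymptotics of gap probabilities. Section \ref{sec:sorting} deduces Theorem \ref{thm:main}. By Theorem \ref{thm:tv}, the finite and limiting processes can be made \emph{equal} in a window with high probability, so there is no need for a space of infinite tableaux or a continuity theorem for the algorithm. We remove the Poissonization last, where it amounts to the variance of a binomial variable and requires no limit shape theorem.

Several ingredients are known in other settings. The computation in Section \ref{sec:minors} is a version of the Eynard--Mehta theorem \cite{EM,BR}, written out for the jumps of non-intersecting paths. Inverting the matrix in that theorem by Lagrange interpolation, or equivalently by the inverse Vandermonde matrix, is a device of \cite{Metcalfe,Petrov}. Katori \cite{Katori} expresses the kernel of noncolliding walks through Lagrange polynomials and passes to infinite equally spaced initial data. Breuer and Duits \cite{BD} study discrete paths with equally spaced starting points and packed endpoints, and our formula \eqref{eqn:images} is a continuous time analogue of their limit kernel for spacing two. The function $J_d$ in that formula is a form of Boutillier's bead kernel \cite{Boutillier}. Lemma \ref{lem:tv} is the classical inclusion--exclusion argument for point processes; see \cite{DV}.

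\section{Preliminaries} \label{sec:prelim}

\subsection{The Edelman--Greene bijection} \label{sec:EG}

Fill $\sst$ with distinct numbers that decrease in $i$ and in $j$, and repeat the following $N$ times. Delete the smallest entry. It lies in a cell $(n-s,s)$, and we record $s$. If the resulting hole is at $(i,j)$, move into it the smaller of the entries at $(i-1,j)$ and $(i,j-1)$, ignoring cells that are vacant or outside $\sst$. Continue with the new hole until there is no entry to move. After each repetition the vacant cells form a Young diagram and the remaining entries still decrease in $i$ and $j$.

\begin{thm}[{\cite[Theorem 5.4]{EG}}] \label{thm:EG}
The recorded sequence $(s_1,\dots,s_N)$ is a sorting network. The procedure is a bijection from the possible relative orders of the entries, that is, from standard Young tableaux of shape $\sst$, to sorting networks of $\mathfrak S_n$.
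\end{thm}

This form of the bijection is also described in \cite[Section 2]{ADHV}.

Each relative order of the entries of $\T$ corresponds to a simplex of volume $1/N!$. Hence the order is uniform, and the network recorded from $\T$ is a uniformly random sorting network. Moreover, the sorted entries $\tau_1<\dots<\tau_N$ of $\T$ are distributed as the order statistics of $N$ independent uniform variables on $[0,1]$.

\subsection{Determinantal point processes}

A point process is \emph{determinantal} with kernel $K$ if, for every $k$, its $k$-th factorial moment measure has density $\rho_k(z_1,\dots,z_k)=\det[K(z_i,z_j)]_{i,j=1}^k$. These determinants do not change if $K$ is transposed or multiplied by $g(z)/g(z')$ for a nonvanishing function $g$.

\begin{lemma} \label{lem:tv}
Let $W$ be a finite union of bounded segments in $\Z\times\R_{\ge0}$. Let $\Y_n$ be determinantal processes on $W$ whose kernels are uniformly bounded and converge pointwise to $K$. Then there is a determinantal process $\Y$ with kernel $K$, unique in law, and $\Y_n\to\Y$ in total variation.
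\end{lemma}

\begin{proof}
Let $f$ be a measurable function of finite subsets of $W$ with $|f|\le1$, and set $\tilde f(F)=\sum_{G\subset F}(-1)^{|F\setminus G|}f(G)$. Then $|\tilde f(F)|\le2^{|F|}$ and $f(Y)=\sum_{F\subset Y}\tilde f(F)$. If $\Y$ has a kernel bounded by $C$, Hadamard's inequality gives $\rho_k\le k^{k/2}C^k$. Therefore
$$
\E{3^{|\Y|}}=\sum_{k\ge0}\frac{2^k}{k!}\int_{W^k}\rho_k\le\sum_{k\ge0}\frac{(2C|W|)^k\,k^{k/2}}{k!}<\infty,
$$
and Fubini's theorem yields
\begin{equation} \label{eqn:IE}
\E{f(\Y)}=\sum_{k\ge0}\frac1{k!}\int_{W^k}\tilde f(\{z_1,\dots,z_k\})\,\rho_k(z_1,\dots,z_k)\,dz.
\end{equation}
For two such processes it follows that
$$
\big|\E{f(\Y)}-\E{f(\Y')}\big|\le\sum_{k\ge1}\frac{2^k}{k!}\int_{W^k}|\rho_k-\rho_k'|.
$$
This proves uniqueness. By dominated convergence, it also shows that the laws of $\Y_n$ form a Cauchy sequence in total variation. Since $\E{3^{|\Y_n|}}$ is bounded, the factorial moment measures pass to the limit, so the limit has kernel $K$.
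\end{proof}

\section{Determinantal structure of the staircase} \label{sec:kernel}

This section proves Theorem \ref{thm:kernel}.

\subsection{Correlation functions as minors} \label{sec:minors}

Let $e_0,\dots,e_{2n-2}$ be the standard basis of $V=\R^{2n-1}$. Put $E_x=e_{x-1}e_x^{\top}$ for $1\le x\le2n-2$, and $D=\sum_xE_x$. The $(x,y)$ entry of $e^{tD}$ is $t^{y-x}/(y-x)!$ if $y\ge x$, and is zero otherwise. To a Young diagram $\lm\subset\sst$ with rows $\lm_1\ge\dots\ge\lm_n=0$, associate
$$
e_\lm=e_{\lm_n}\wedge e_{\lm_{n-1}+1}\wedge\dots\wedge e_{\lm_1+n-1}\in\Lambda^nV.
$$
In particular, $e_\emptyset=e_0\wedge e_1\wedge\dots\wedge e_{n-1}$ and $e_{\sst}=e_0\wedge e_2\wedge\dots\wedge e_{2n-2}$.

For a matrix $F$, let $\hat F$ be the operator on $\Lambda^nV$ that applies $F$ to one factor and sums over the factors. The operator $\hat E_x$ turns a factor $e_x$ into $e_{x-1}$, which involves no reordering. Thus $\hat E_xe_\lm=e_\mu$ if $\lm$ has a removable corner $(i,j)$ with $n+j-i=x$ and $\mu$ is the result of removing it. If there is no such corner, then $\hat E_xe_\lm=0$.

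Reading the entries of $\T$ in increasing order removes the cells of $\sst$ one corner at a time. The volume of the set of all fillings is therefore $Z=\langle e_\emptyset,e^{\hat D}e_{\sst}\rangle>0$. Fix points $(x_1,t_1),\dots,(x_k,t_k)$ with $0<t_1<\dots<t_k<1$. To find the correlation function $\rho_k$ of $\X_n$ at these points, we prescribe a removal on line $x_j$ at time $t_j$ and integrate over all other removals. A time interval of length $\ell$ with $r$ other removals contributes $\ell^r\hat D^r/r!$. Summing over $r$ in each interval gives
\begin{equation} \label{eqn:transfer}
Z\rho_k=\big\langle e_\emptyset,\ e^{(1-t_k)\hat D}\hat E_{x_k}e^{(t_k-t_{k-1})\hat D}\cdots\hat E_{x_1}e^{t_1\hat D}\,e_{\sst}\big\rangle.
\end{equation}

We have $e^{t\hat D}=\Lambda^n(e^{tD})$, and $I+\eps\hat E_x=\Lambda^n(I+\eps E_x)$ because $E_x$ has rank one. Let $A$ be the matrix with columns $e_0,e_2,\dots,e_{2n-2}$, and let $B$ consist of the first $n$ rows of $e^D$. Then $Z=\det(BA)$, and \eqref{eqn:transfer} is the coefficient of $\eps_1\cdots\eps_k$ in $\det(BMA)$, where
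$$
M=(I+\eps_k\phi_k\psi_k^{\top})\cdots(I+\eps_1\phi_1\psi_1^{\top}),\qquad
\phi_j=e^{-t_jD}e_{x_j-1},\qquad \psi_j^{\top}=e_{x_j}^{\top}e^{t_jD}.
$$

Let $\Phi$ and $\Psi$ have columns $\phi_j$ and $\psi_j$. Let $\eps=\operatorname{diag}(\eps_1,\dots,\eps_k)$, and let $L$ be the strictly triangular matrix $L_{ij}=\ind{i>j}\,\psi_i^{\top}\phi_j$. Multiplying out the product gives
$$
M=I+\sum_{r\ge0}\Phi(\eps L)^r\eps\Psi^{\top}=I+\Phi(I-\eps L)^{-1}\eps\Psi^{\top}.
$$
Put $\Pi=A(BA)^{-1}B$. Using $\det(I+FG)=\det(I+GF)$ and $\det(I-\eps L)=1$, we get
$$
\frac{\det(BMA)}{\det(BA)}=\det\big(I+(I-\eps L)^{-1}\eps\Psi^{\top}\Pi\Phi\big)=\det\big(I+\eps(\Psi^{\top}\Pi\Phi-L)\big).
$$
The coefficient of $\eps_1\cdots\eps_k$ on the right is $\det(\Psi^{\top}\Pi\Phi-L)$. Hence $\X_n$ is determinantal with kernel
\begin{equation} \label{eqn:matrixkernel}
e_x^{\top}e^{sD}\big(\Pi-\ind{s>t}I\big)e^{-tD}e_{y-1}.
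\end{equation}

\subsection{Lagrange interpolation}

Expanding the exponentials in \eqref{eqn:matrixkernel} gives $K_n(x,s;y,t)$ with $\Pi$ in place of $P$. The next lemma therefore completes the proof of Theorem \ref{thm:kernel}.

\begin{lemma}
$\Pi(x,y)=P(x,y)$ for $0\le x,y\le2n-2$.
\end{lemma}

\begin{proof}
The rows of $\Pi$ with odd index vanish, and $B\Pi=B$. The $(r,y)$ entry of $B$ is $y(y-1)\cdots(y-r+1)/y!$, for $0\le r<n$. Thus every polynomial $q$ of degree less than $n$ satisfies
$$
\sum_{x\text{ even}}\frac{q(x)}{x!}\,\Pi(x,y)=\frac{q(y)}{y!}.
$$
Let $\omega(y)=y(y-2)\cdots(y-2n+2)$. Fix an even $x$, and take for $q$ the Lagrange polynomial that equals $1$ at $x$ and vanishes at the other roots of $\omega$. We find that $\Pi(x,x)=1$ and
\begin{equation} \label{eqn:lagrange}
\Pi(x,y)=\frac{x!}{y!}\cdot\frac{\omega(y)}{(y-x)\,\omega'(x)}\qquad(y\ne x).
\end{equation}
For real $y\in(-1,2n)$, the reflection and duplication formulas give
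\begin{align*}
\omega(y)&=(-1)^{n-1}2^n\pi^{-1}\,\Gamma\left(\tfrac y2+1\right)\Gamma\left(n-\tfrac y2\right)\sin\tfrac{\pi y}2,\\
\Gamma(y+1)&=2^y\pi^{-1/2}\,\Gamma\left(\tfrac y2+1\right)\Gamma\left(\tfrac{y+1}2\right).
\end{align*}
So $\omega(y)/\Gamma(y+1)=\kappa\sin(\frac{\pi y}2)/h(y)$ with a constant $\kappa\neq0$. Differentiating at the root $x$ gives $\omega'(x)/x!=\kappa\frac\pi2\cos(\frac{\pi x}2)/h(x)$. Substituting both expressions in \eqref{eqn:lagrange} yields \eqref{eqn:P}.
\end{proof}

\section{Bulk local limit of the staircase} \label{sec:limit}

\subsection{Proof of Theorem \ref{thm:tv}}

Fix a window $W_{R,T}$ and take $n$ large. On this window $\X_{\alpha,n}$ has the kernel
$$
K_{\alpha,n}(x,u;y,v)=c^{\,y-x-1}K_n(2m+x,\,u/c;\ 2m+y,\,v/c).
$$
Here $c^{-1}$ is the Jacobian, and the factor $c^{\,y-x}$ does not affect determinants.

The function $g(s)=\Gamma(s+\frac12)/\Gamma(s)$ satisfies $g(s)\le\sqrt s$ by log-convexity of $\Gamma$, and $g(s)\sim\sqrt s$ as $s\to\infty$. With $s=(x+1)/2$ we have $h(x+1)/h(x)=2g(s)g(n-s)$. Consequently
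\begin{equation} \label{eqn:h}
\frac{h(x+1)}{h(x)}\le n\quad(0\le x\le2n-3),\qquad\quad
\frac{h(2m+x+1)}{c\,h(2m+x)}\to1\quad(x\text{ fixed}).
\end{equation}
The $(a,b)$ term of the series for $K_{\alpha,n}$ is
$$
\frac{u^a(-v)^b}{a!\,b!}\;c^{\,(y-1-b)-(x+a)}\,P(2m+x+a,\ 2m+y-1-b).
$$
By \eqref{eqn:h} and $|\sigma|\le1$, its absolute value is at most
$$
\frac{(Tn/c)^{a+b}}{a!\,b!}\cdot\frac{c^{\,y-1-x}\,h(2m+x)}{h(2m+y-1)}.
$$
The second factor tends to $1$, and $n/c$ does not depend on $n$. So the kernels are uniformly bounded on the window, and we may take the limit term by term. Writing $d=x-y$, we find from \eqref{eqn:h} that $K_{\alpha,n}(x,u;y,v)$ converges to
$$
K_\infty(x,u;y,v)=\sum_{a,b\ge0}\frac{u^a(-v)^b}{a!\,b!}\,\ind{x+a\text{ even}}\,\sigma(d+1+a+b)-\ind{u>v,\ d<0}\,\frac{(u-v)^{-d-1}}{(-d-1)!}.
$$

It remains to recognize this kernel. Let $\gamma$ be the right half of the unit circle, from $-\ii$ to $\ii$. For every integer $k$,
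$$
\sigma(k+1)=\frac1{\pi\ii}\int_\gamma z^k\,dz,\qquad \ind{k\text{ even}}=\frac{1+(-1)^k}2.
$$
Summing the exponential series under the integral gives
\begin{equation} \label{eqn:images}
K_\infty(x,u;y,v)=J_d(u-v)+(-1)^xJ_d(-u-v),
\end{equation}
where
$$
J_d(r)=\frac1{2\pi\ii}\int_\gamma z^de^{rz}\,dz-\ind{r>0,\ d<0}\,\frac{r^{-d-1}}{(-d-1)!}.
$$

If $d\ge0$, deform $\gamma$ to the segment from $-\ii$ to $\ii$. If $d<0$ and $r<0$, deform it through the right half-plane to the two rays from $-\ii$ to $-\ii\infty$ and from $\ii\infty$ to $\ii$, using Jordan's lemma. If $d<0$ and $r>0$, the subtracted term is the residue at $0$. Subtracting it replaces $\gamma$ by the left half of the circle, which we deform through the left half-plane to the same two rays. The outcome is
$$
J_d(r)=\begin{cases}
\displaystyle\frac1\pi\int_0^1t^d\cos\left(rt+\tfrac\pi2d\right)dt,& d\ge0,\\[10pt]
\displaystyle-\frac1\pi\int_1^\infty t^d\cos\left(rt+\tfrac\pi2d\right)dt,& d<0,\ r\ne0.
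\end{cases}
$$
Insert this in \eqref{eqn:images} and use the identity
$$
\cos\left((u-v)t+\tfrac\pi2d\right)+(-1)^x\cos\left(-(u+v)t+\tfrac\pi2d\right)=2\cos\left(tu+\tfrac\pi2x\right)\cos\left(tv+\tfrac\pi2y\right).
$$
We obtain $K_\infty(x,u;y,v)=\Ke(y,v;x,u)$, except possibly when $x<y$ and $u=v$. The exception affects the correlation functions only on a null set.

By Lemma \ref{lem:tv}, on each window $\X_{\alpha,n}$ converges in total variation to the unique determinantal process with kernel $\Ke$. These limits are consistent as the window grows, so they are the restrictions of a single process $\Xe$. \qed

\subsection{Empty lines}

\begin{prop} \label{prop:empty}
Almost surely, $\Xe$ is an admissible configuration.
\end{prop}

\begin{proof}
The heights are almost surely distinct because the second factorial moment measure has a density. It suffices to find $T$-empty lines for each fixed integer $T\geq1$. Let $A_j$ be the event that the line $2j$ is $T$-empty. The kernel $\Ke$ is unchanged when both lines are shifted by $2$. Hence $p=\pr{A_j}$ does not depend on $j$, and $\pr{A_i\cap A_j}$ depends only on $|i-j|$.

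We first show that $p>0$. On an even line the kernel is $Q(u,v)=\frac2\pi\int_0^1\cos(tu)\cos(tv)\,dt$. It is continuous and nonnegative definite, so it defines a trace class operator on $L^2[0,T]$, with eigenvalues $q_i\ge0$. Applying \eqref{eqn:IE} to the indicator of the empty set identifies $p$ with the Fredholm determinant $\det(I-Q)=\prod_i(1-q_i)$. For a nonzero real $f\in L^2[0,T]$, the cosine transform $F(t)=\sqrt{2/\pi}\int_0^Tf(u)\cos(tu)\,du$ is a nonzero entire function, so it cannot vanish on all of $(1,\infty)$. By Plancherel's theorem,
$$
\langle f,Qf\rangle=\int_0^1F(t)^2\,dt<\int_0^\infty F(t)^2\,dt=\|f\|^2.
$$
Thus every $q_i$ is less than $1$. Since $\sum_iq_i<\infty$, we get $p>0$.

Next, Definition \ref{def:edge} shows that $|\Ke|\le1/(|x_1-x_2|-1)$ when $|x_1-x_2|\ge2$. View the restriction of $\Xe$ to $\{0,2j\}\times[0,T]$ as a process on two fixed copies of $[0,T]$. As $j\to\infty$, its kernel converges uniformly to the block diagonal kernel with two blocks $Q$, which describes two independent processes. Lemma \ref{lem:tv} gives $\pr{A_0\cap A_j}\to p^2$.

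It follows that $k^{-1}\sum_{j=1}^k\mathbf 1_{A_j}\to p$ in $L^2$. On the event that only finitely many $A_j$ with $j>0$ occur, these averages tend to $0$, so that event has probability zero. The same argument applies to $j<0$.
\end{proof}

\section{Random sorting networks} \label{sec:sorting}

\subsection{Two properties of the algorithm}

\begin{lemma} \label{lem:local}
Let $X$ be a finite configuration with $T$-empty lines $\hat a<2a$ and $\hat b>2b$. Then $\EG(X)$ and $\EG\big(X\cap([\hat a,\hat b]\times[0,T])\big)$ agree on $[a,b]\times[0,T]$.
\end{lemma}

\begin{proof}
The outputs are produced in increasing order of height. Consider a round that starts at height at most $T$, and let $(x_j,u_j)$ be the last point of its sliding path with $u_j\le T$. If the points above $T$ are discarded first, the path simply stops at $(x_j,u_j)$. In both cases the new points of height at most $T$ are $(x_1,u_2),\dots,(x_{j-1},u_j)$. So discarding the points above $T$ commutes with the round, and we may assume that $X$ has none.

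The lines $\hat a$ and $\hat b$ now carry no points. A sliding path moves by at most one line per step, and new points are placed only on lines that it visits. Hence these two lines stay empty, and the three parts into which they cut $X$ evolve separately. Only the middle part produces outputs with first coordinate in $[a,b]$.
\end{proof}

If $X$ is admissible, we can apply the lemma to its restriction to any sufficiently large window. This shows that $\EG(X)$ does not depend on the choices made in Section \ref{sec:statement}. It also shows that if $X$ is finite or admissible, and has a $T$-empty line in each of $[-R,2a)$ and $(2b,R]$, then
\begin{equation} \label{eqn:local}
\EG(X)=\EG(X\cap W_{R,T})\quad\text{on }[a,b]\times[0,T].
\end{equation}

\begin{lemma} \label{lem:same}
If $(s_1,\dots,s_N)$ is the sorting network recorded from $\T$, then $\EG(\X_n)=\{(s_i,\tau_i):1\le i\le N\}$.
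\end{lemma}

\begin{proof}
Encode the filling at each stage of Section \ref{sec:EG} as in \eqref{eqn:Xn}. We check that one repetition there is one round of the algorithm. The smallest entry lies in a cell $(n-s,s)$, which is on the line $2s$, so the round outputs $s$ together with that entry.

Consider an occupied cell $(i,j)$ on the line $x$, with entry $u$. Every cell on the lines $x-1$, $x$ and $x+1$ is comparable with $(i,j)$ in the coordinatewise order. The cells on these lines with entries above $u$ are therefore the occupied cells strictly smaller than $(i,j)$. Each of them is at most $(i-1,j)$ or at most $(i,j-1)$ in this order, and that neighbor is then occupied as well. So the lowest of these entries is the smaller of the entries at $(i-1,j)$ and $(i,j-1)$, and there is none if neither cell is occupied. Thus the sliding path is the path of the hole, and step (3) makes the same moves.
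\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:empty}, $\Sl$ is well defined. Construct $S_{\alpha,n}$ from the network recorded from $\T$, which is uniform by Theorem \ref{thm:EG}. The algorithm commutes with rescaling heights, and shifting the lines by $2m$ shifts its outputs by $m$. Lemma \ref{lem:same} therefore gives
$$
S_n':=\EG(\X_{\alpha,n})=\{(s_i-m,\ c\tau_i):1\le i\le N\}.
$$

Fix a rectangle $U=[a,b]\times[0,T]$ and $\delta>0$. By Proposition \ref{prop:empty}, there is an $R$ such that, with probability at least $1-\delta$, the process $\Xe$ has a $T$-empty line in each of $[-R,2a)$ and $(2b,R]$. By Theorem \ref{thm:tv}, we can couple $\X_{\alpha,n}$ and $\Xe$ so that they coincide on $W_{R,T}$ with probability tending to $1$. When both events occur, \eqref{eqn:local} gives $S_n'\cap U=\Sl\cap U$. Since $\delta$ is arbitrary,
\begin{equation} \label{eqn:swapstv}
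S_n'\cap U\longrightarrow\Sl\cap U\quad\text{in total variation}.
\end{equation}
In particular, the points of $\Sl$ almost surely have integer first coordinates.

It remains to change the time scale. Let
$$
\theta_n(u)=\frac{2c}{n^2}\,\#\{i:c\tau_i\le u\}.
$$
Then $\theta_n(c\tau_i)=\sqrt{1-\alpha^2}\cdot2i/n$, so $S_{\alpha,n}$ is the image of $S_n'$ under $(x,u)\mapsto(x,\theta_n(u))$. For $u\le c$ the count in $\theta_n(u)$ is binomial with parameters $N$ and $u/c$. Hence $\theta_n(u)$ has mean $(1-\frac1n)u$ and variance at most $2u/n$. As $\theta_n$ is nondecreasing, it follows that
$$
\eta_n:=\sup_{0\le u\le T}|\theta_n(u)-u|\longrightarrow0\quad\text{in probability}.
$$

Let $f$ be a continuous function on $\Z\times\R_{\ge0}$ with compact support, and choose $U$ so that the support lies in $[a,b]\times[0,T-1]$. If $\eta_n<1$, then $\theta_n$ maps heights above $T$ to heights above $T-1$, and so
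$$
\Big|\sum_{z\in S_{\alpha,n}}f(z)-\sum_{z\in S_n'}f(z)\Big|\le\#(S_n'\cap U)\cdot\sup_{x,\ |u-v|\le\eta_n}|f(x,u)-f(x,v)|.
$$
The first factor on the right is tight by \eqref{eqn:swapstv}, and the second tends to $0$ in probability. Using \eqref{eqn:swapstv} once more, we conclude that $\sum_{z\in S_{\alpha,n}}f(z)$ converges in law to $\sum_{z\in\Sl}f(z)$. Convergence of these sums for all such $f$ is equivalent to weak convergence of the point processes \cite[Section 11.1]{DV}. \qed

\begin{thebibliography}{99}

\bibitem{ADHV} O.~Angel, D.~Dauvergne, A.~E.~Holroyd and B.~Vir\'ag, \emph{The local limit of random sorting networks}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 412--440.

\bibitem{AHRV} O.~Angel, A.~E.~Holroyd, D.~Romik and B.~Vir\'ag, \emph{Random sorting networks}, Adv. Math. \textbf{215} (2007), 839--868.

\bibitem{BBFM} J.~Borga, C.~Boutillier, V.~F\'eray and P.-L.~M\'eliot, \emph{A determinantal point process approach to scaling and local limits of random Young tableaux}, arXiv:2307.11885.

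\bibitem{BR} A.~Borodin and E.~M.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{Boutillier} C.~Boutillier, \emph{The bead model and limit behaviors of dimer models}, Ann. Probab. \textbf{37} (2009), 107--142.

\bibitem{BD} J.~Breuer and M.~Duits, \emph{Nonintersecting paths with a staircase initial condition}, arXiv:1105.0388.

\bibitem{DV} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vols. I and II, 2nd ed., Springer, 2003 and 2008.

\bibitem{D} D.~Dauvergne, \emph{The Archimedean limit of random sorting networks}, J. Amer. Math. Soc. \textbf{35} (2022), 1215--1267.

\bibitem{EG} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem{EM} B.~Eynard and M.~L.~Mehta, \emph{Matrices coupled in a chain: I. Eigenvalue correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

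\bibitem{FN} P.~J.~Forrester and E.~Nordenstam, \emph{The anti-symmetric GUE minor process}, Mosc. Math. J. \textbf{9} (2009), 749--774.

\bibitem{GR} V.~Gorin and M.~Rahman, \emph{Random sorting networks: local statistics via random matrix laws}, Probab. Theory Related Fields \textbf{175} (2019), 45--96.

\bibitem{GX} V.~Gorin and J.~Xu, \emph{Random sorting networks: edge limit}, arXiv:2207.09000.

\bibitem{Katori} M.~Katori, \emph{Determinantal martingales and correlations of noncolliding random walks}, arXiv:1307.1856.

\bibitem{Metcalfe} A.~Metcalfe, \emph{Universality properties of Gelfand--Tsetlin patterns}, arXiv:1105.1272.

\bibitem{Petrov} L.~Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes}, Probab. Theory Related Fields \textbf{160} (2014), 429--487.

\end{thebibliography}

\end{document}
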